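# Exact Dimensionality Reduction of Minimal Order for Moment-based Distributionally Robust Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study distributionally robust optimization over the Delage–Ye ambiguity set with $m$ random parameters, a polyhedral support, and a cost that is the maximum of $K$ affine pieces. The standard semidefinite reformulation has matrix inequalities of order $m+1$. Jiang, Cheng, Pan, and Shen showed that its matrix variable can be taken to have rank at most $K$, and derived nonconvex reformulations of order $K+1$. We lower the rank to $K-1$, remove the nonconvexity, and determine the smallest order that any exact semidefinite formulation can have. This order is $\min\{m+1,K\}$ if the mean parameter $\gamma_1$ is smaller than the second-moment parameter $\gamma_2$, and $\min\{m+1,K+1\}$ otherwise. For fixed $K$ and $\gamma_1/\gamma_2$, it is attained with $O(m)$ matrix inequalities, which is also optimal. In particular, two-piece problems with $\gamma_1<\gamma_2$ are second-order cone programs for every polyhedral support. We also find the exact dimension at which the optimized lower bound of Jiang et al. becomes tight, for convex and for mixed-integer decision sets.

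## 1. Introduction

In moment-based distributionally robust optimization (DRO), a decision is judged by its largest expected cost over all distributions that satisfy given support and moment conditions. Delage and Ye (2010) control the mean by a parameter $\gamma_1$ and the second moment by a parameter $\gamma_2$. If the cost is a maximum of $K$ affine functions of $m$ random parameters, their model is a semidefinite program (SDP) with $K$ linear matrix inequalities (LMIs) of order $m+1$. Such programs become expensive when $m$ reaches a few hundred, even for $K=2$.

Jiang et al. (2023) proved that some optimal matrix of this SDP has rank at most $K$. Their optimized dimensionality reduction (ODR) approach therefore makes a low-dimensional subspace part of the decision. It yields an upper bound that is exact in dimension $K$, and a lower bound whose exactness they conjectured but did not establish. The resulting programs have matrix inequalities of order $K+1$. They are bilinear, however, and are solved without a guarantee of global optimality.

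This raises the question of how far the problem can be reduced exactly while keeping it convex. We answer it for all $m\ge1$, $K\ge2$, $\gamma_1$, and $\gamma_2$. Our contributions are the following.

1. If $\gamma_1<\gamma_2$, then *every* optimal matrix has rank at most $K-1$. If $\gamma_1=\gamma_2$, some optimal matrix does, and larger values of $\gamma_1$ give the same ambiguity set. The bound is sharp (Theorem 1).
2. We give an exact convex reformulation with LMIs of order $K+1$, and one with LMIs of order $K$ when $\gamma_1<\gamma_2$. Both hold for each fixed decision, so they apply to arbitrary decision sets (Theorem 2).
3. These orders, or $m+1$ if that is smaller, cannot be lowered, whatever the number of LMIs and auxiliary variables (Theorem 3).
4. The ODR lower bound is exact in dimension $K$ for every convex decision set. With $\nu$ integer variables the sharp threshold is $2^\nu K$, or $2^\nu(K-1)$ if $\gamma_1=0$ (Theorem 4).

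Section 2 discusses earlier work and Section 3 sets up the model. Sections 4–7 present the four theorems, and Section 8 concludes. Theorem 2 is proved in the text and the other results in the appendices.

**Notation.** We write $[n]=\{1,\dots,n\}$, $\mathbf 1$ for the all-ones vector, $e_k$ for a coordinate vector, and $\|\cdot\|$ for the Euclidean or operator norm. For matrices, $X\bullet Y=\operatorname{tr}(X^\top Y)$ and $W^+$ is the pseudoinverse. The *order* of an LMI is the number of rows of its matrix. Linear inequalities have order one.

## 2. Literature Review

### 2.1. Moment-based DRO

Describing a worst-case distribution by conditional probabilities and means, as in Lemma 1 below, is standard (Bertsimas et al. 2010). For unrestricted support, Natarajan and Teo (2017) obtain reduced SDPs with a single LMI of order about $m+K$, and Ahipaşaoğlu et al. (2019) evaluate the bound through $K\times K$ matrices. Padmanabhan et al. (2021) obtain small blocks when only block-diagonal correlations are specified. Our formulation of order $K+1$ is a short step from these ideas. The step to order $K$ needs a different argument.

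### 2.2. Dimensionality Reduction

For unrestricted support and a cost that depends on one linear combination of the parameters, the projection property of Popescu (2007) leads to second-order cone programs (SOCPs); see Natarajan et al. (2010). Cheng et al. (2018) and Cheramin et al. (2022) treat general supports and approximate the problem by principal components. The work closest to ours is Jiang et al. (2023), whose statements we cite by their numbers in the arXiv version. Zhu et al. (2026) study subspaces that preserve the worst-case risk of a fixed decision.

### 2.3. Size of Semidefinite Formulations

Fawzi (2019) showed that the $3\times3$ positive semidefinite cone has no second-order cone representation. Averkov (2019) introduced the *semidefinite extension degree*, which is the quantity computed in Theorem 3. We use his Ramsey argument, the factorization theorem of Gouveia et al. (2013), and a closedness argument from Fawzi et al. (2015).

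In the other direction, Scheiderer (2025) obtains second-order cone representations from smoothness and positive curvature. Our reduction to order $K$ also spends a margin of strict positivity. It was suggested by the use of fixed rank-one matrices in truss design (Ben-Tal and Nemirovski 2001).

## 3. SDP Reformulation

The Delage–Ye set consists of the distributions with a given support that satisfy
$$(\mathbb E\xi-\mu_0)^\top\Sigma^{-1}(\mathbb E\xi-\mu_0)\le\gamma_1,\qquad \mathbb E[(\xi-\mu_0)(\xi-\mu_0)^\top]\preceq\gamma_2\Sigma ,$$
where $\Sigma\succ0$, $\gamma_1\ge0$, and $\gamma_2>0$. We replace $\xi$ by $(\gamma_2\Sigma)^{-1/2}(\xi-\mu_0)$, which affects neither ranks nor dimensions, and put $\rho=\sqrt{\gamma_1/\gamma_2}$. The set becomes
$$\mathcal D=\{\mathbb P:\ \mathbb P(\xi\in\mathcal S)=1,\ \ \|\mathbb E\xi\|\le\rho,\ \ \mathbb E[\xi\xi^\top]\preceq I_m\}.$$
The last condition implies $\|\mathbb E\xi\|\le1$, so all $\rho\ge1$ give the same set.

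**Assumption 1.** The cost is $f(x,\xi)=\max_{k\in[K]}\{y_k^0(x)+y_k(x)^\top\xi\}$, where $K\ge2$ and the coefficients are affine in $x$. The support $\mathcal S=\{\xi:A\xi\le b\}$ contains the nominal mean, that is, $b\ge0$. The decision set $\mathcal X\subseteq\mathbb R^n$ is nonempty.

This assumption is in force throughout. Collect the coefficients in $y^0\in\mathbb R^K$ and $Y=[y_1,\dots,y_K]\in\mathbb R^{m\times K}$, and define
$$\Phi(y^0,Y)=\sup_{\mathbb P\in\mathcal D}\mathbb E\max_{k\in[K]}\{y_k^0+y_k^\top\xi\},\qquad \Theta_{\rm M}=\inf_{x\in\mathcal X}\Phi(y^0(x),Y(x)).\tag{1}$$
All reformulations below have variables $s\in\mathbb R$, $q\in\mathbb R^m$, and $\lambda_1,\dots,\lambda_K\ge0$. We use the affine expressions
$$S_k=s-y_k^0(x)-b^\top\lambda_k,\qquad h_k=y_k(x)-q-A^\top\lambda_k,\qquad H=[h_1,\dots,h_K].$$
We call a minimization problem *exact* if, for each fixed $x$, its minimum over the other variables is attained and equals $\Phi(y^0(x),Y(x))$.

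**Proposition 1** (Delage and Ye 2010, Cheramin et al. 2022). *The following problem is exact:*
$$\min_{x\in\mathcal X,\,s,\,q,\,\lambda\ge0,\,Q}\ s+\operatorname{tr}Q+\rho\|q\|\quad\text{s.t.}\quad\begin{bmatrix}S_k&-\frac12h_k^\top\\-\frac12h_k&Q\end{bmatrix}\succeq0,\quad k\in[K].\tag{2}$$

We next recall two bounds of Jiang et al. (2023). Let $m_1\le m$, and let $B$ range over the $m\times m_1$ matrices with $B^\top B=I_{m_1}$.

- The *upper bound* $\Theta_{\rm U}(m_1)\ge\Theta_{\rm M}$ relaxes the last condition of $\mathcal D$ to $\mathbb E[B^\top\xi\xi^\top B]\preceq I_{m_1}$ and minimizes the optimal value over $B$.
- The *lower bound* $\Theta_{\rm L}(m_1)\le\Theta_{\rm M}$ adds the condition $\mathbb P(\xi\in\operatorname{range}B)=1$ and maximizes the optimal value over $B$.

Our analysis rests on the compact convex set
$$\mathcal M=\{(t,P)\in\mathbb R^K\times\mathbb R^{m\times K}:\ \mathbf 1^\top t=1,\ \ Ap_k\le t_kb\ \ \forall k,\ \ \|P\mathbf 1\|\le\rho,\ \ P^\top P\preceq\operatorname{Diag}(t)\},$$
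where $p_k$ is the $k$th column of $P$. The last constraint forces $t\ge0$, and $p_k=0$ whenever $t_k=0$.

**Lemma 1.** *We have $\Phi(y^0,Y)=\max_{(t,P)\in\mathcal M}\{t^\top y^0+P\bullet Y\}$. For each $(t,P)\in\mathcal M$, the distribution with mass $t_k$ at $p_k/t_k$ (for $t_k>0$) belongs to $\mathcal D$ and has expected cost at least $t^\top y^0+P\bullet Y$.*

**Lemma 2.** *For each $x$ there exist $s$, $q$, $\lambda\ge0$, and a $K\times K$ matrix $W\succeq0$ such that $W_{kk}\le S_k$ for all $k$, $H=HW^+W$, and*
$$\Phi(y^0(x),Y(x))=s+\rho\|q\|+\tfrac14\operatorname{tr}(HW^+H^\top).$$

Substituting the definitions of $S_k$ and $h_k$ gives, for $(t,P)\in\mathcal M$ and $\lambda\ge0$,
$$t^\top y^0+P\bullet Y=s+\rho\|q\|-\sum_kt_kS_k+P\bullet H-\Delta,\tag{3}$$
where $\Delta=(\rho\|q\|-q^\top P\mathbf 1)+\sum_k\lambda_k^\top(t_kb-Ap_k)\ge0$.

## 4. Low Rank and the Upper Bound

Theorem 2 of Jiang et al. (2023) produces one optimal solution of (2) with $\operatorname{rank}Q\le K$. We determine the sharp bound.

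**Theorem 1.** *Consider any optimal solution of Problem (2).*

1. *We have $\operatorname{rank}Q\le K$. If $\rho<1$, then $\operatorname{rank}Q\le K-1$.*
2. *If $\rho=1$, then $(s,q,Q)$ can be modified to give an optimal solution with $\operatorname{rank}Q\le K-1$.*
3. *If $\rho\le1$, then $\Theta_{\rm U}(m_1)=\Theta_{\rm M}$ for all $m_1\ge K-1$.*
4. *These bounds are sharp. For $m\ge K$, $\mathcal S=\mathbb R^m$, and $f=\max_{k\le K}\xi_k$, every feasible $Q$ has rank at least $K-1$, and $\Theta_{\rm U}(m_1)=+\infty$ for $m_1\le K-2$. If $\rho>1$, every optimal $Q$ in this instance has rank $K$.*

Since $\rho$ can be replaced by $\min\{\rho,1\}$ without changing $\mathcal D$, dimension $K-1$ is always available. The subspace still depends on the unknown solution, however. The next section avoids searching for it.

## 5. Exact Convex Reformulation

Let $U=[u_1,\dots,u_M]\in\mathbb R^{m\times M}$ satisfy $UU^\top=I_m$; the basic choice is $U=I_m$. Introduce scalars $\tau_1,\dots,\tau_M$ and a symmetric $K\times K$ matrix $W$, and set
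$$T_i=\begin{bmatrix}\tau_i&-\frac12u_i^\top H\\-\frac12H^\top u_i&W\end{bmatrix},\qquad i\in[M].$$
Our first formulation has LMIs of order $K+1$:
$$\min_{x\in\mathcal X,\,s,\,q,\,\lambda\ge0,\,\tau,\,W}\ s+\sum_{i}\tau_i+\rho\|q\|\quad\text{s.t.}\quad W_{kk}\le S_k\ \ (k\in[K]),\quad T_i\succeq0\ \ (i\in[M]).\tag{4}$$

To gain one more dimension, we impose $T_i\succeq0$ only on finitely many hyperplanes. For $g\in\mathbb R$, let
$$J_g=\begin{bmatrix}1&0&\cdots&0\\ ge_K&e_1-e_K&\cdots&e_{K-1}-e_K\end{bmatrix}\in\mathbb R^{(K+1)\times K}.$$
The LMI $J_g^\top T_iJ_g\succeq0$ has order $K$. It says that
$$u_i^\top Hz\le\tau_i+z^\top Wz\quad\text{for all }z\in\mathbb R^K\text{ with }\mathbf 1^\top z=g,\tag{5}$$
whereas $T_i\succeq0$ asserts this inequality for all $z$. Given a finite set $G\subset\mathbb R$, our second formulation is
$$\begin{aligned}\min_{x\in\mathcal X,\,s,\,q,\,\lambda\ge0,\,\tau,\,W}\ \ &s+\sum_i\tau_i+\rho\|q\|\\ \text{s.t.}\ \ &W_{kk}\le S_k\ \ (k\in[K]),\qquad W\succeq0,\\ &J_g^\top T_iJ_g\succeq0\ \ (i\in[M],\ g\in G).\end{aligned}\tag{6}$$

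Call $(U,G)$ *admissible* if, for every $\mu\in\mathbb R^m$ with $\|\mu\|\le\rho$, there is a random vector $\tilde g\in G^M$ with $U\,\mathbb E\tilde g=\mu$ and $\mathbb E\|\tilde g\|^2\le1$.

**Lemma 3.** *Let $\rho<1$.*

1. *Put $\alpha=2\sqrt{(1-\rho)/(1+\rho)}$. The pair consisting of $U=I_m$ and*
$$G=\Big\{\pm\frac{(1+\alpha)^j-1}{\sqrt m}:\ j=0,1,\dots,\Big\lceil\frac{\log(1+\rho\sqrt m)}{\log(1+\alpha)}\Big\rceil\Big\}$$
*is admissible. For $\rho=0$, this gives $G=\{0\}$.*
2. *There is an admissible pair with $M|G|\le C(\rho)\,m$, where $C(\rho)$ depends only on $\rho$.*

**Theorem 2.** *Problem (4) is exact for every $\rho\ge0$. If $\rho<1$ and $(U,G)$ is admissible, then Problem (6) is exact.*

*Proof.* Fix $x$. Take $(s,q,\lambda,W)$ from Lemma 2 and set $\tau_i=\frac14u_i^\top HW^+H^\top u_i$. Then $T_i\succeq0$ by the Schur complement, and $\sum_i\tau_i=\frac14\operatorname{tr}(HW^+H^\top)$ because $UU^\top=I_m$. This point is feasible for both problems and has objective value $\Phi$.

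It remains to show that every feasible point has objective value at least $\Phi$. Fix $(t,P)\in\mathcal M$. We construct a random matrix $Z\in\mathbb R^{M\times K}$ with rows $z_i^\top$ such that
$$\mathbb E[UZ]=P,\qquad \mathbb E[Z^\top Z]\preceq\operatorname{Diag}(t),\qquad u_i^\top Hz_i\le\tau_i+z_i^\top Wz_i\ \ (i\in[M]).\tag{7}$$
For Problem (4), take $Z=U^\top P$.

For Problem (6), let
$$\mu=P\mathbf 1,\qquad R=\operatorname{Diag}(t)-P^\top P\succeq0,\qquad \kappa=\mathbf 1^\top R\mathbf 1=1-\|\mu\|^2.$$
Since $\rho<1$, we have $\kappa>0$. The vector $v=R\mathbf 1/\kappa$ satisfies $\mathbf 1^\top v=1$, and $\kappa vv^\top\preceq R$ by the Cauchy–Schwarz inequality. Choose $\tilde g$ for this $\mu$ by admissibility, and put
$$\eta=\tilde g-U^\top\mu,\qquad Z=U^\top P+\eta v^\top.$$
Then $Z\mathbf 1=\tilde g\in G^M$, so (5) gives the third property in (7). Moreover,
$$U\,\mathbb E\eta=0,\qquad \mathbb E\|\eta\|^2=\mathbb E\|\tilde g\|^2-\|\mu\|^2\le\kappa .$$
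Hence $\mathbb E[UZ]=P$ and
$$\mathbb E[Z^\top Z]=P^\top P+\mathbb E\|\eta\|^2\,vv^\top\preceq P^\top P+R=\operatorname{Diag}(t).$$
This proves (7).

Now sum the inequalities in (7) over $i$ and take expectations. Since $W\succeq0$,
$$P\bullet H\le\sum_i\tau_i+W\bullet\operatorname{Diag}(t)\le\sum_i\tau_i+\sum_kt_kS_k .$$
By (3), $t^\top y^0+P\bullet Y\le s+\sum_i\tau_i+\rho\|q\|$. Maximizing over $\mathcal M$ and applying Lemma 1 completes the proof. $\square$

Table 1 compares the formulations. The norm term is a second-order cone constraint in each of them and is not counted.

**Table 1.** Formulations with optimal value $\Theta_{\rm M}$, for fixed $\rho$.

| Formulation | Convex for convex $\mathcal X$ | Order | Number of LMIs |
|---|---|---|---|
| Problem (2) | yes | $m+1$ | $K$ |
| ODR upper bound, $m_1=K$ | no | $K+1$ | $K$ |
| Problem (4), $U=I_m$ | yes | $K+1$ | $m$ |
| Problem (6), Lemma 3(1) | yes | $K$ | $O(m\log m)$ |
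| Problem (6), Lemma 3(2) | yes | $K$ | $O(m)$ |

**Example 1.** Let $K=2$, as in the minimization of the conditional value-at-risk of a linear loss. An LMI of order two is a second-order cone constraint. Thus (6) is an SOCP whenever $\gamma_1<\gamma_2$ and $\mathcal X$ is polyhedral, and a mixed-integer SOCP if integrality constraints are added. For $m=2000$, $\gamma_1=1$, and $\gamma_2=2$, Lemma 3(1) gives $|G|=13$. The two LMIs of order $2001$ in (2) become $26{,}001$ three-dimensional cones. The $2{,}001{,}000$ variables in $Q$ become the $2003$ variables in $(\tau,W)$.

## 6. Minimal Order

Let $\mathcal E=\{(y^0,Y,\theta):\Phi(y^0,Y)\le\theta\}$. A *formulation of order $k$* is a finite system of LMIs of order at most $k$, in $(y^0,Y,\theta)$ and any auxiliary variables, whose solution set projects onto $\mathcal E$. Substituting $y^0(x)$ and $Y(x)$ into such a system gives an exact reformulation of every instance of (1). Conversely, $\mathcal E$ is the epigraph of the instance in which the coefficients themselves are the decision.

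The exact problems (2), (4), and (6) all provide formulations, because a Euclidean norm constraint on $\mathbb R^m$ can be written with $m$ LMIs of order two. Define
$$d=\begin{cases}K-1,&\rho<1,\\K,&\rho\ge1.\end{cases}$$

**Theorem 3.**

1. *For every support there is a formulation of order $\min\{m,d\}+1$. For fixed $\rho$, it uses $O(m)$ LMIs in addition to linear constraints.*
2. *Suppose that $\mathcal S=\mathbb R^m$, or that $m>d$ and $\mathcal S$ contains the ball of radius $\sqrt K$ about the origin. Then there is no formulation of order $\min\{m,d\}$.*
3. *If $0\in\operatorname{int}\mathcal S$, every formulation of order $k$ has at least $2m(K-1)/(k(k+1))$ LMIs, counting those of order one.*

In part 1, for $m<d$ the formulation is Problem (2), whose $K$ LMIs of order $m+1$ are counted separately from the $O(m)$ term.

Theorem 3 shows that the order in Theorem 2 is best possible when $m\ge d$, and that the classical formulation has the best order when $m\le d$. For $m\ge2$ and unrestricted support, the worst-case expectation is second-order cone representable if and only if $K=2$ and $\gamma_1<\gamma_2$. The lower bound concerns general coefficients. Structured families, such as those with parallel slopes $y_k$, can have smaller formulations.

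## 7. Lower Bound Revisited

Jiang et al. (2023) report having conjectured that $\Theta_{\rm L}(m_1)=\Theta_{\rm M}$ for $m_1\ge K$. Their Example 2 shows that the particular subspace they construct can fail, on a decision set with two points. We determine when the best subspace succeeds. Let $d'=K$ if $\rho>0$, and $d'=K-1$ if $\rho=0$.

**Theorem 4.** *Let $\nu\ge0$.*

1. *If $\mathcal X=\mathcal C\cap(\mathbb Z^\nu\times\mathbb R^{n-\nu})$ with $\mathcal C$ convex, then $\Theta_{\rm L}(m_1)=\Theta_{\rm M}$ for all $m_1\ge\min\{m,2^\nu d'\}$.*
2. *Let $0\in\operatorname{int}\mathcal S$ and $m_1<\min\{m,2^\nu d'\}$. There is an instance of this form, with $\mathcal C$ a polytope and $\nu$ binary variables, in which $f(x,0)\equiv0$, $\Theta_{\rm L}(m_1)=0$, and $\Theta_{\rm M}\ge1$.*

The case $\nu=0$ proves the conjectured equality for all convex decision sets, with no closedness or boundedness condition. Part 2 shows that the equality can fail with a single binary variable. Below the threshold, the bound may be no better than ignoring the uncertainty. The factor $2^\nu$ comes from the theorem of Doignon (1973), as in the optimality certificates of Baes et al. (2016).

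## 8. Conclusion

The Delage–Ye model with $K$ pieces can be reduced exactly without a nonconvex search for a subspace. We determined the minimal order of its LMIs over the whole parameter range, together with the sharp dimensions for the ODR upper and lower bounds.

Our results concern the size of formulations, and we have not measured running times. The $O(m)$ version of Problem (6) uses a dense random matrix $U$, so the explicit grid of Lemma 3(1), or Problem (4), is the natural starting point for an implementation. We have also not optimized the constant $C(\rho)$.

## References

Ahipaşaoğlu SD, Li X, Natarajan K (2019) A convex optimization approach for computing correlated choice probabilities with many alternatives. *IEEE Trans. Automat. Control* 64:190–205.

Averkov G (2019) Optimal size of linear matrix inequalities in semidefinite approaches to polynomial optimization. *SIAM J. Appl. Algebra Geom.* 3:128–151.

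Baes M, Oertel T, Weismantel R (2016) Duality for mixed-integer convex minimization. *Math. Programming* 158:547–564.

Ben-Tal A, Nemirovski A (2001) *Lectures on Modern Convex Optimization* (SIAM).

Bertsimas D, Doan XV, Natarajan K, Teo CP (2010) Models for minimax stochastic linear optimization problems with risk aversion. *Math. Oper. Res.* 35:580–602.

Cheng J, Chen RLY, Najm HN, Pinar A, Safta C, Watson JP (2018) Distributionally robust optimization with principal component analysis. *SIAM J. Optim.* 28:1817–1841.

Cheramin M, Cheng J, Jiang R, Pan K (2022) Computationally efficient approximations for distributionally robust optimization under moment and Wasserstein ambiguity. *INFORMS J. Comput.* 34:1768–1794.

Davidson KR, Szarek SJ (2001) Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces*, Vol. I, 317–366.

Delage E, Ye Y (2010) Distributionally robust optimization under moment uncertainty with application to data-driven problems. *Oper. Res.* 58:595–612.

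Doignon JP (1973) Convexity in cristallographical lattices. *J. Geometry* 3:71–85.

Fawzi H (2019) On representing the positive semidefinite cone using the second-order cone. *Math. Programming* 175:109–118.

Fawzi H, Gouveia J, Parrilo PA, Robinson RZ, Thomas RR (2015) Positive semidefinite rank. *Math. Programming* 153:133–177.

Gouveia J, Parrilo PA, Thomas RR (2013) Lifts of convex sets and cone factorizations. *Math. Oper. Res.* 38:248–264.

Jiang S, Cheng J, Pan K, Shen ZJM (2023) Optimized dimensionality reduction for moment-based distributionally robust optimization. arXiv:2305.03996. Journal version: *Oper. Res.*, doi:10.1287/opre.2023.0645.

Lyubarskii Y, Vershynin R (2010) Uncertainty principles and vector quantization. *IEEE Trans. Inform. Theory* 56:3491–3501.

Natarajan K, Sim M, Uichanco J (2010) Tractable robust expected utility and risk models for portfolio optimization. *Math. Finance* 20:695–731.

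Natarajan K, Teo CP (2017) On reduced semidefinite programs for second order moment bounds with applications. *Math. Programming* 161:487–518.

Padmanabhan D, Natarajan K, Murthy K (2021) Exploiting partial correlations in distributionally robust optimization. *Math. Programming* 186:209–255.

Popescu I (2007) Robust mean-covariance solutions for stochastic optimization. *Oper. Res.* 55:98–112.

Scheiderer C (2025) Smooth hyperbolicity cones are second-order cone representable. arXiv:2509.17121.

Sion M (1958) On general minimax theorems. *Pacific J. Math.* 8:171–176.

Zhu L, Wu D, Xie Y (2026) Distributionally robust risk evaluation with low-rank perturbations. arXiv:2611.17447.

## Appendix A. Supplement to Section 3

For $(t,P)\in\mathcal M$ and $t_k>0$, write $\xi^k=p_k/t_k$. Let $\tilde P$ be the matrix with columns $p_k/\sqrt{t_k}$ for these $k$. The constraint $P^\top P\preceq\operatorname{Diag}(t)$ says that $\tilde P^\top\tilde P\preceq I$. Equivalently,
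$$\tilde P\tilde P^\top=\sum_{t_k>0}t_k\xi^k(\xi^k)^\top\preceq I_m .$$

### A.1. Proof of Lemma 1

The display above shows that the distribution associated with $(t,P)$ lies in $\mathcal D$. Evaluating the $k$th piece at $\xi^k$ gives the bound on its expected cost.

Conversely, let $\mathbb P\in\mathcal D$, and let $k(\xi)$ be the first index attaining the maximum at $\xi$. Put $t_k=\mathbb P(k(\xi)=k)$ and $p_k=\mathbb E[\xi\,1_{\{k(\xi)=k\}}]$. The expected cost equals $t^\top y^0+P\bullet Y$, and the first three conditions of $\mathcal M$ hold. For all $w$ and $z$,
$$w^\top Pz=\mathbb E[(w^\top\xi)z_{k(\xi)}]\le\|w\|\Big(\sum_kt_kz_k^2\Big)^{1/2}.$$
Hence $P^\top P\preceq\operatorname{Diag}(t)$. $\square$

### A.2. Proof of Lemma 2

Consider the maximization in Lemma 1. The point $(\mathbf 1/K,0)$ satisfies the linear constraints and strictly satisfies the matrix inequality. It strictly satisfies the norm constraint unless $\rho=0$, in which case that constraint is linear. Thus Slater's condition holds for all nonlinear constraints, and optimal multipliers $s$, $q$, $\lambda\ge0$, $W\succeq0$ exist. The Lagrangian is
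$$t^\top y^0+P\bullet Y+s(1-\mathbf 1^\top t)+\Delta+W\bullet(\operatorname{Diag}(t)-P^\top P),$$
with $\Delta$ as in (3). Collecting terms gives
$$\Phi=s+\rho\|q\|+\sup_{t\ge0,\,P}\Big\{\sum_kt_k(W_{kk}-S_k)+P\bullet H-W\bullet P^\top P\Big\}.$$
Finiteness forces $W_{kk}\le S_k$ and $H=HW^+W$. The supremum then equals $\frac14\operatorname{tr}(HW^+H^\top)$. $\square$

### A.3. Proof of Proposition 1

We include the proof because we need attainment and the identity (8). The $k$th LMI in (2) says that
$$\psi_k(\xi):=S_k-h_k^\top\xi+\xi^\top Q\xi\ge0\quad\text{for all }\xi\in\mathbb R^m.$$
By (3), for every feasible point and every $(t,P)\in\mathcal M$,
$$s+\operatorname{tr}Q+\rho\|q\|-t^\top y^0-P\bullet Y=\sum_{t_k>0}t_k\psi_k(\xi^k)+Q\bullet(I_m-\tilde P\tilde P^\top)+\Delta.\tag{8}$$
All terms on the right are nonnegative, so the objective is at least $\Phi$.

Now take the point from Lemma 2 and $Q=\frac14HW^+H^\top$. Given $\xi$, put $z=\frac12W^+H^\top\xi$. Then
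$$h_k^\top\xi=2e_k^\top Wz\le W_{kk}+z^\top Wz\le S_k+\xi^\top Q\xi .$$
This point is therefore feasible, and its objective value is $\Phi$. $\square$

## Appendix B. Supplement to Section 4

### Proof of Theorem 1

Let $(t,P)$ attain the maximum in Lemma 1 at the optimal $x$. Then every term on the right of (8) vanishes.

*Part 1.* We obtain
$$\operatorname{range}Q\subseteq\ker(I_m-\tilde P\tilde P^\top)\subseteq\operatorname{range}P,$$
so $\operatorname{rank}Q\le K$. Suppose that $\operatorname{rank}Q=K$. Then all $t_k$ are positive, $\operatorname{range}Q=\operatorname{range}P$, and $\tilde P^\top\tilde P=I_K$. Thus $P^\top P=\operatorname{Diag}(t)$, and $\mu=P\mathbf 1$ satisfies $\|\mu\|^2=\mathbf 1^\top t=1$. This is impossible if $\rho<1$.

*Part 2.* Let $\rho=1$ and $\operatorname{rank}Q=K$. From $P^\top\mu=t$ we get $\mu^\top\xi^k=1$ for all $k$. Each $\psi_k$ is nonnegative and vanishes at $\xi^k$, so $\psi_k(\xi)=(\xi-\xi^k)^\top Q(\xi-\xi^k)$.

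Since $\mu\in\operatorname{range}Q$, we may put $c=1/(\mu^\top Q^+\mu)$ and
$$Q'=Q-c\mu\mu^\top,\qquad q'=q+2c\mu,\qquad s'=s-c.$$
Then $Q'\succeq0$ has rank $K-1$. The function $\psi_k$ becomes
$$\psi_k(\xi)-c(\mu^\top\xi-1)^2=(\xi-\xi^k)^\top Q'(\xi-\xi^k)\ge0,$$
so the new point is feasible. The objective changes by at most $-c-c+2c=0$.

*Part 3.* Fix $x\in\mathcal X$. Apply Proposition 1 and parts 1 and 2 to the decision set $\{x\}$ to obtain an optimal point with $\operatorname{rank}Q\le K-1$. Write $Q=BQ_{\rm r}B^\top$ with $B^\top B=I_{m_1}$ and $Q_{\rm r}\succeq0$. Feasibility gives $f(x,\xi)\le s+q^\top\xi+\xi^\top Q\xi$ on $\mathcal S$. Hence every distribution in the relaxed ambiguity set for this $B$ has expected cost at most $s+\rho\|q\|+\operatorname{tr}Q_{\rm r}=\Phi$. Now take the infimum over $x$.

*Part 4.* Here $A=0$, and the LMIs force $h_k=e_k-q\in\operatorname{range}Q$ for all $k\in[K]$. The differences of these vectors span a space of dimension $K-1$. If $\rho>1$, then $\Delta=0$ gives $\rho\|q\|=q^\top P\mathbf 1\le\|q\|$ at an optimum. Thus $q=0$ and $\operatorname{rank}Q=K$.

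If $m_1\le K-2$, then for every $B$ there is a nonzero $u\in\operatorname{span}(e_1,\dots,e_K)$ with $\mathbf 1^\top u=0$ and $B^\top u=0$. The distribution with equal masses at $\pm\beta u$ lies in the relaxed ambiguity set. Its expected cost $\beta(\max_{k\le K}u_k-\min_{k\le K}u_k)/2$ is unbounded in $\beta$. $\square$

## Appendix C. Supplement to Section 5

### Proof of Lemma 3

A number lying between two grid points at distance $\delta$ can be rounded randomly to one of them, without bias and with variance at most $\delta^2/4$.

*Part 1.* The convex hull of $G$ contains $[-\rho,\rho]$. The grid interval containing $\mu_i$ has length at most $\alpha(|\mu_i|+m^{-1/2})$. Rounding each coordinate gives $\mathbb E\tilde g=\mu$ and
$$\mathbb E\|\tilde g\|^2\le\|\mu\|^2+\frac{\alpha^2}4\sum_i(|\mu_i|+m^{-1/2})^2\le\rho^2+\frac{\alpha^2}4(1+\rho)^2=1 .$$

*Part 2.* We use a Kashin representation, built by the truncation method of Lyubarskii and Vershynin (2010). Put $\epsilon=(1-\rho)/2$ and $\rho'=\rho/(1-\epsilon)<1$. Choose an integer $N$, depending only on $\rho$, such that $a=\sqrt{2\log(3eN)}$ satisfies $2+a\le\epsilon(\sqrt N-1-a)$. Let $M=Nm$.

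For a standard Gaussian $m\times M'$ matrix with $m\le M'$, each of the events
$$\sigma_{\max}>\sqrt{M'}+\sqrt m+\beta,\qquad \sigma_{\min}<\sqrt{M'}-\sqrt m-\beta$$
has probability at most $e^{-\beta^2/2}$ (Davidson and Szarek 2001, Theorem II.13). Apply this with $\beta=a\sqrt m$ to a Gaussian $m\times M$ matrix $\Gamma$ and to its submatrices $\Gamma_I$ with $m$ columns. There are at most $(eN)^m$ such submatrices, so the total failure probability is at most $((eN)^m+1)(3eN)^{-m}<1$. Hence there is a $\Gamma$ for which $U=(\Gamma\Gamma^\top)^{-1/2}\Gamma$ satisfies
$$UU^\top=I_m,\qquad \|U_I\|\le\frac{2+a}{\sqrt N-1-a}\le\epsilon\quad\text{whenever }|I|=m.$$

For $w\in\mathbb R^m$, let $\zeta(w)$ be $U^\top w$ with its $m$ entries of largest magnitude set to zero. Then
$$\|\zeta(w)\|\le\|w\|,\qquad\|\zeta(w)\|_\infty\le\|w\|/\sqrt m,\qquad\|w-U\zeta(w)\|\le\epsilon\|w\|.$$
Given $\|\mu\|\le\rho$, set $w_0=\mu$ and $w_{j+1}=w_j-U\zeta(w_j)$. The sum $\bar\mu=\sum_j\zeta(w_j)$ satisfies $U\bar\mu=\mu$, $\|\bar\mu\|\le\rho'$, and $\|\bar\mu\|_\infty\le1/\sqrt m$.

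Round $\bar\mu$ to the grid $G=\{j/(L\sqrt m):j\in\mathbb Z,\ |j|\le L\}$. This gives $U\,\mathbb E\tilde g=\mu$ and $\mathbb E\|\tilde g\|^2\le\rho'^2+N/(4L^2)$. The last bound is at most $1$ for an integer $L$ depending only on $\rho$. Take $C(\rho)=N(2L+1)$. $\square$

## Appendix D. Supplement to Section 6

### D.1. Proof of Theorem 3, Parts 1 and 3

For part 1, use Problem (2) if $m<d$. If $m\ge d$, use Problem (6) with Lemma 3(2) when $\rho<1$, and Problem (4) when $\rho\ge1$.

For part 3, consider $N$ LMIs of order at most $k$. The kernel of their linear part has codimension at most $Nk(k+1)/2$, and it projects into the lineality space of $\mathcal E$. By Lemma 1, that space is the orthogonal complement of $\{(-t,-P,1):(t,P)\in\mathcal M\}$. The set $\mathcal M$ contains $(\mathbf 1/K,P)$ for all small $P$ with $P\mathbf 1=0$. So the lineality space has codimension at least $m(K-1)$, which gives $Nk(k+1)/2\ge m(K-1)$. $\square$

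### D.2. Proof of Theorem 3, Part 2

Let $r=\min\{m,d\}$, and suppose that a formulation of order $r$ exists. For $w\in\mathbb R^m$ and $z\in\mathbb R^K$, define
$$\begin{aligned}\sigma(w,z;t,P)&=\|w\|^2-2w^\top Pz+\sum_kt_kz_k^2\\&=\|w-Pz\|^2+z^\top(\operatorname{Diag}(t)-P^\top P)z.\end{aligned}$$
This is nonnegative on $\mathcal M$. By Lemma 1, the point with $y_k^0=-z_k^2$, $Y=2wz^\top$, and $\theta=\|w\|^2$ therefore lies in the closed convex cone $\mathcal E$. The value $\sigma$ is its inner product with $(-t,-P,1)$, which lies in the dual cone.

We use the factorization theorem of Gouveia et al. (2013), in the form stated by Averkov (2019). If a closed convex cone has a formulation of order $r$, then for some $N$ one can assign $N$ positive semidefinite $r\times r$ matrices to each point of the cone and to each point of its dual, in a way that preserves inner products. Let $\mathcal F$ be the class of finite matrices with entries
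$$F_{ab}=\sum_{j=1}^NX_{aj}\bullet Z_{bj},\qquad X_{aj},Z_{bj}\succeq0\text{ of order }r.$$
Then every finite table of values of $\sigma$, with rows indexed by pairs $(w,z)$ and columns by points of $\mathcal M$, belongs to $\mathcal F$.

**Step 1: $\mathcal F$ is closed under limits of matrices of a fixed size.** Put $D_j=\sum_aX_{aj}$. Replace $X_{aj}$ by $(D_j^+)^{1/2}X_{aj}(D_j^+)^{1/2}$ and $Z_{bj}$ by $D_j^{1/2}Z_{bj}D_j^{1/2}$. This preserves the inner products. The new matrices satisfy $\operatorname{tr}X_{aj}\le r$ and $\operatorname{tr}Z_{bj}\le\sum_aF_{ab}$. Along a convergent sequence of matrices $F$, the factors therefore have a convergent subsequence.

**Step 2: every finite table of values $(c_0+c^\top u)^2$ belongs to $\mathcal F$.** Here the rows are indexed by $(c_0,c)\in\mathbb R\times\mathbb R^r$ and the columns by $u\in\mathbb R^r$. We obtain the table as a limit. In each construction below, $(w,z)$ depends only on the row and $(t,P)$ only on the column, apart from common small parameters.

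*Case $m>d$.* Let $E\in\mathbb R^{K\times d}$ have orthonormal columns, chosen orthogonal to $\mathbf 1$ if $d=K-1$. Let $\iota:\mathbb R^d\to\mathbb R^m$ be the coordinate embedding. Define the skew-symmetric matrix $\Omega=e_{d+1}(\iota u)^\top-(\iota u)e_{d+1}^\top$, and set
$$t=\frac{\mathbf 1}K,\qquad P=\frac{\exp(\epsilon\Omega)\,\iota E^\top}{\sqrt K},\qquad z=\frac{\sqrt K\,Ec}\epsilon,\qquad w=\frac{\iota c}\epsilon-c_0e_{d+1}.$$
We have $P^\top P=EE^\top/K\preceq\operatorname{Diag}(t)$ and $\|p_k/t_k\|\le\sqrt K$. Also, $\|P\mathbf 1\|=0$ if $d=K-1$, and $\|P\mathbf 1\|=1\le\rho$ if $d=K$. Thus $(t,P)\in\mathcal M$.

Moreover, $(\operatorname{Diag}(t)-P^\top P)z=0$ and $Pz=\iota c/\epsilon+(c^\top u)e_{d+1}+O(\epsilon)$. Hence $\sigma\to(c_0+c^\top u)^2$ as $\epsilon\to0$.

*Case $m\le d$.* Now $r=m$ and $\mathcal S=\mathbb R^m$. Write $u=u_1e_1+u'$ and $c=c_1e_1+c'$ with $u',c'\perp e_1$, and put $\Omega=e_1u'^\top-u'e_1^\top$. In dimension $m$, define
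$$\hat P=\exp(\epsilon^2\Omega)(I_m+\epsilon u_1e_1e_1^\top),\qquad\hat t=((1+\epsilon u_1)^2,1,\dots,1)^\top,$$
$$\hat z=\frac{c_1e_1}\epsilon+\frac{c'}{\epsilon^2},\qquad w=\hat z-c_0e_1.$$
Then $\hat P^\top\hat P=\operatorname{Diag}(\hat t)$. Since $\epsilon^2\Omega\hat z=(u'^\top c')e_1-\epsilon c_1u'$, we have
$$\hat P\hat z=\exp(\epsilon^2\Omega)(\hat z+u_1c_1e_1)=\hat z+(c^\top u)e_1+O(\epsilon).$$
Therefore $\hat\sigma:=\|w\|^2-2w^\top\hat P\hat z+\sum_k\hat t_k\hat z_k^2$ tends to $(c_0+c^\top u)^2$ as $\epsilon\to0$. By Step 1, it suffices to show that for each fixed small $\epsilon$, the table of $\hat\sigma$ is a limit of tables of $\sigma$. Let $\delta>0$ be small.

- Suppose $m\le K-1$. For $k\le m$, put $t_k=\delta^2\hat t_k$, $p_k=(1-\delta)\delta\hat p_k$, and $z_k=\hat z_k/\delta$. Put $t_{m+1}=1-\sum_{k\le m}t_k$ and $p_{m+1}=-\sum_{k\le m}p_k$, and set all remaining entries of $t$, $P$, and $z$ to zero. Then $P\mathbf 1=0$. Since $\sum_k\hat p_k\hat p_k^\top/\hat t_k=I_m$,
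$$\sum_{t_k>0}p_kp_k^\top/t_k=(1-\delta)^2I_m+O(\delta^2)\preceq I_m .$$
- Suppose $m=K$, so that $\rho\ge1$. For $k<K$, put $t_k=\delta^2\hat t_k$, $p_k=\delta\hat p_k$, and $z_k=\hat z_k/\delta$. Put $t_K=1-\sum_{k<K}t_k$, $p_K=\sqrt{t_K}\,\hat p_K$, and $z_K=\hat z_K$. Since $K\ge2$, we have $\hat t_K=1$. Hence $P^\top P=\operatorname{Diag}(t)$ and $\|P\mathbf 1\|=1$.

In both situations $(t,P)\in\mathcal M$, and $\sigma\to\hat\sigma$ as $\delta\to0$.

**Step 3: contradiction.** This is the argument of Averkov (2019). Let $L$ be large. Index the columns by $b\in[L]$, with $u=(b,b^2,\dots,b^r)^\top$. Index the rows by the $r$-element sets $I\subseteq[L]$, with $(c_0,c)$ the coefficients of the polynomial $\prod_{i\in I}(y-i)$. By Step 2,
$$F_{Ib}=\prod_{i\in I}(b-i)^2=\sum_{j=1}^NX_{Ij}\bullet Z_{bj}$$
for suitable positive semidefinite matrices of order $r$. This entry vanishes exactly when $b\in I$.

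For any $I\subseteq[L]$, let $V_j(I)=\sum_{b\in I}\operatorname{range}Z_{bj}\subseteq\mathbb R^r$. Color each $r$-element set $I$ by the tuple $(\dim V_j(I))_{j\le N}$. There are at most $(r+1)^N$ colors. By Ramsey's theorem, for large $L$ there is a set $I^*$ of size $r+1$ whose $r$-element subsets all have the same color $(d_j)_{j\le N}$.

We claim that $\dim V_j(I^*)=d_j$. Otherwise $d_j<\dim V_j(I^*)\le r$. Some set of at most $d_j+1\le r$ indices in $I^*$ would then give a space of dimension greater than $d_j$, contradicting the color.

Take $b\in I^*$ and $I=I^*\setminus\{b\}$. Since $F_{Ii}=0$ for all $i\in I$, we have for every $j$
$$\operatorname{range}Z_{bj}\subseteq V_j(I^*)=V_j(I)\subseteq\ker X_{Ij}.$$
Hence $F_{Ib}=0$, although $b\notin I$. $\square$

## Appendix E. Supplement to Section 7

### Proof of Theorem 4

*Part 1.* We may assume that $\Theta_{\rm M}>-\infty$ and $m_1\ge2^\nu d'$, since the other cases are immediate. For $\omega=(t,P)\in\mathcal M$, put $\ell(x,\omega)=t^\top y^0(x)+P\bullet Y(x)$. This function is affine in each argument. We claim that there are $\omega_1,\dots,\omega_{2^\nu}\in\mathcal M$ with
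$$\max_j\ell(x,\omega_j)\ge\Theta_{\rm M}\quad\text{for all }x\in\mathcal X.\tag{9}$$

Let $\pi$ be the projection onto the first $\nu$ coordinates. For $z\in\pi(\mathcal X)$, the fiber $\mathcal X_z=\{x\in\mathcal C:\pi x=z\}$ is convex. As $\mathcal M$ is compact and convex, the minimax theorem of Sion (1958) and Lemma 1 give
$$\max_{\omega\in\mathcal M}\ \inf_{x\in\mathcal X_z}\ell(x,\omega)=\inf_{x\in\mathcal X_z}\Phi(y^0(x),Y(x))\ge\Theta_{\rm M}.$$
Let $\omega^z$ be a maximizer. For $\nu=0$, this proves (9).

For $\nu\ge1$, fix a large integer $L$, and let $Z_L$ be the finite nonempty set $\pi(\mathcal X)\cap[-L,L]^\nu$. For $z\in Z_L$, the set
$$D_z=\pi\{x\in\mathcal C:\ \|\pi x\|_\infty\le L,\ \ell(x,\omega^z)<\Theta_{\rm M}\}$$
is convex. Its integer points lie in $Z_L$, and $z\notin D_z$. So the sets $D_z$ have no common integer point.

Doignon's theorem states that if finitely many convex subsets of $\mathbb R^\nu$ have no common integer point, then some at most $2^\nu$ of them have none. The corresponding points $\omega^z$, repeated if necessary, satisfy (9) for all $x\in\mathcal X$ with $\|\pi x\|_\infty\le L$. Let $L\to\infty$ and pass to a convergent subsequence in the compact set $\mathcal M^{2^\nu}$. This proves (9).

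Write $\omega_j=(t_j,P_j)$. Each $P_j$ has rank at most $d'$, because $P_j\mathbf 1=0$ when $\rho=0$. Choose $B$ whose range contains the columns of all the $P_j$. The distributions that Lemma 1 associates with the $\omega_j$ lie in $\mathcal D$ and are supported on $\operatorname{range}B$. By (9), for each $x\in\mathcal X$ one of them has expected cost at least $\Theta_{\rm M}$. Hence $\Theta_{\rm L}(m_1)\ge\Theta_{\rm M}$.

*Part 2.* Choose matrices $P_v\in\mathbb R^{m\times K}$, for $v\in\{0,1\}^\nu$, whose columns together span a space of dimension $\min\{m,2^\nu d'\}>m_1$. If $\rho=0$, choose them with $P_v\mathbf 1=0$. Since $0\in\operatorname{int}\mathcal S$, we can scale them so that $(\mathbf 1/K,P_v)\in\mathcal M$.

Put $\Pi_B=I_m-BB^\top$. For every $B$, some $\Pi_BP_v$ is nonzero. By compactness, there is a constant $c>0$ with $\max_v\|\Pi_BP_v\|_F\ge c$ for all $B$.

Let the decision be $x=(z,Y)$, let $f(x,\xi)=\max_ky_k^\top\xi$, and let
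$$\mathcal X=\big\{(z,Y):\ z\in\{0,1\}^\nu,\ \ |Y_{ik}|\le1/c\ \ \forall i,k,\ \ P_v\bullet Y\ge1-\beta\|z-v\|_1\ \ \forall v\big\}.$$
Here $\beta$ is large enough that the constraint for $v$ is redundant when $z\ne v$. The expression $\|z-v\|_1$ is affine in $z$ on $[0,1]^\nu$, so $\mathcal X$ has the required form.

By Lemma 1, every feasible decision has $\Phi\ge P_z\bullet Y\ge1$. Thus $\Theta_{\rm M}\ge1$.

Given $B$, choose $v$ with $\|\Pi_BP_v\|_F\ge c$. The decision $z=v$, $Y=\Pi_BP_v/\|\Pi_BP_v\|_F^2$ is feasible, and its cost vanishes on $\operatorname{range}B$. Hence $\Theta_{\rm L}(m_1)\le0$. The point mass at the origin gives the reverse inequality. $\square$
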